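\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\EN}{\overline{\mathbb N}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bb}{\mathbf b}
\newcommand{\en}{\mathsf e}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\x}{\overline x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lb}{\mathrm{Lip}_{bs}(X)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
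\newtheorem{exa}[thm]{Example}

\title{Compactness and Convergence Criteria for\\ Non-symmetric Diffusion Processes on RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions given by non-symmetric forms on RCD$(K,\infty)$ spaces converging in the pointed measured Gromov sense. For uniformly elliptic forms with form-bounded lower-order terms and a uniform G{\aa}rding inequality, we prove that the laws are relatively compact and that every limit is a diffusion of the same type. No convergence of the coefficients is assumed. If the principal parts converge and the killing terms are uniformly integrable, then weak convergence of the drifts and killing measures is necessary and sufficient for convergence of the laws. With bounded killing coefficients, the processes may start from arbitrary points on RCD$^*(K,N)$ spaces, with no diameter bound. In infinite dimensions the same holds for Brownian motions with bounded drift, but it fails for general elliptic coefficients.
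\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Overview}
This paper addresses two questions about non-symmetric diffusions on a convergent sequence of RCD spaces: which processes arise as limits, and what convergence of the coefficients is equivalent to convergence of the processes.

Gigli--Mondino--Savar\'e \cite{GMS} proved that Cheeger energies and heat flows are stable under pointed measured Gromov (pmG) convergence of RCD$(K,\infty)$ spaces. Suzuki \cite{S19} obtained the corresponding convergence of Brownian motions, and in \cite{S18} he treated forms with a diffusion coefficient $A_n$, two derivations $\bb_1^n,\bb_2^n$ and a potential $c_n$. His main theorem \cite[Theorem 1.2]{S18} gives convergence of the laws when $A_n$ is symmetric, the form and its dual are both Markovian, and all of
\[
A_n,\quad \bb^n_1,\quad \bb^n_2,\quad \operatorname{div}\bb^n_1,\quad \operatorname{div}\bb^n_2,\quad c_n
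\]
are uniformly bounded and converge strongly. The spaces must have unit mass or uniformly bounded dimension. Dirac initial distributions are allowed in \cite[Theorem 1.3]{S18}, for conservative processes on spaces of bounded dimension and diameter.

On a fixed smooth space, homogenization theory shows that strong convergence is far from necessary. The H-compactness theorem of Murat--Tartar \cite{MT} says that uniformly elliptic operators form a compact class. It was extended to measure potentials by Dal Maso--Murat \cite{DM} and to a fixed weighted manifold by Hoppe--Masamune--Neukamm \cite{HMN}. For related convergence results on Euclidean diffusions, see \cite{BP,Ro,RZ,US}. For varying reference measures, T\"olle \cite{T}, extending Hino \cite{H}, characterized resolvent convergence abstractly and deduced convergence of laws with tightness as a hypothesis. As far as we know, neither compactness nor a necessary and sufficient condition on the coefficients has been obtained on varying RCD spaces.

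We prove both. Tightness is derived from a weighted estimate for an obstacle problem. This replaces the Lyons--Zheng decomposition used in \cite{S18}, and it needs neither a dual process nor divergences. The estimate combines the classical bound of hitting probabilities by reduced functions (see \cite{MR}) with exponential weights in the manner of Agmon and Davies. To identify the limit, we carry the corrector method of \cite{MT} over to Gigli's tangent modules \cite{G}, using the stability results of \cite{GMS,AST,AH}.

\subsection{Main Results}
Let $\EN=\N\cup\{\infty\}$. Throughout, $(X_n,d,m_n,\x_n)$, $n\in\EN$, are RCD$(K,\infty)$ spaces and $X_n\to X_\infty$ in the pmG sense. We fix a realization of this convergence. Thus $X_n=\supp m_n$ lies in a complete separable metric space $(X,d)$, each $m_n$ is finite on bounded sets, $\x_n\to\x_\infty$, and $\int f\,dm_n\to\int f\,dm_\infty$ for bounded continuous $f$ with bounded support. The total masses may be infinite. We write $B_R=B_R(\x_\infty)$, $W_n=W^{1,2}(X_n,d,m_n)$ and $\|f\|_W^2=\int(f^2+|\nabla f|^2)\,dm_n$. The Lipschitz functions with bounded support are denoted by $\Lb$.

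By \emph{coefficients} on $X_n$ we mean a module morphism $A_n$ of $L^2(TX_n)$, derivations $\bb_1^n,\bb_2^n$ which are square integrable on bounded sets, and a signed measure $c_n$ defined and finite on the bounded Borel sets of $X_n$. For $f,g\in\Lb$ put
\begin{equation}\label{eq:form}
\E^n(f,g)=\int\Bigl(\frac12\la A_n\nabla f,\nabla g\ra+\bb_1^n(f)g+f\bb_2^n(g)\Bigr)dm_n+\int fg\,dc_n .
\end{equation}
The \emph{drift}, the \emph{killing measure} and the size of the lower-order terms are
\[
\bb^n=\bb_1^n-\bb_2^n,\qquad \kappa_n(f)=\int\bb_2^n(f)\,dm_n+\int f\,dc_n,\qquad
\beta_n=(1+|\bb_1^n|^2+|\bb_2^n|^2)m_n+|c_n|.
\]
Formally, the generator is $\frac12\operatorname{div}(A_n\nabla\,\cdot\,)-\bb^n-\kappa_n$.

\begin{asmp}\label{asmp}
There are $\lambda,\Lambda>0$, independent of $n$, such that for all $f\in\Lb$:
\begin{itemize}
\item[(i)] $|A_n|\le\Lambda$ and $\int f^2\,d\beta_n\le\Lambda\|f\|_W^2$;
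\item[(ii)] $\E^n(f,f)\ge\lambda\|f\|_W^2-\Lambda\|f\|_2^2$;
\item[(iii)] $\kappa_n(f)\ge0$ if $f\ge0$.
\end{itemize}
\end{asmp}

Conditions (i) and (ii) hold whenever the $A_n$ are uniformly elliptic and all coefficients are uniformly bounded. They also admit critical singularities of Hardy type. Given (i) and (ii), condition (iii) is equivalent to the sub-Markov property of the semigroup (Lemma \ref{lem:basic} and the end of the proof of Theorem \ref{thm:forms}).

We record a killed path by its stopped trajectory and its lifetime. The path space is the closed subset
\[
\Omega=\bigl\{(\gamma,\zeta)\in C([0,\infty);X)\times[0,\infty]:\ \gamma_t=\gamma_{t\wedge\zeta}\text{ for all }t\bigr\}
\]
of the product, with locally uniform convergence in the first factor. For $\nu\ll m_n$, the law $\PP_n^\nu$ on $\Omega$ of the diffusion associated with $\E^n$ is constructed in Proposition \ref{prop:tight}. A sequence of sub-probability measures $\nu_n=\phi_nm_n$ is called \emph{admissible} if
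\[
\lim_{R\to\infty}\sup_n\nu_n\bigl(\{\phi_n>R\}\cup(X\setminus B_R)\bigr)=0 .
\]
A weak limit of such a sequence is absolutely continuous with respect to $m_\infty$, because $\nu_n\le Rm_n$ up to a measure of uniformly small mass.

Let $G^n_\alpha$ be the resolvent of $\E^n$. We consider the following properties; convergence of functions and derivations on varying spaces is defined in Section \ref{sec:pre}.
\begin{description}
\item[(R)] For all large $\alpha$, $G_\alpha^nf_n\to G_\alpha^\infty f$ strongly in $L^2$ whenever $f_n\to f$ strongly in $L^2$.
\item[(P)] $\PP_n^{\nu_n}\to\PP_\infty^{\nu_\infty}$ weakly on $\Omega$ for every admissible sequence of probability measures $\nu_n$ converging weakly to $\nu_\infty$.
\item[(P$'$)] The convergence in (P) holds for one such sequence with $\nu_\infty$ equivalent to $m_\infty$.
\end{description}

\begin{thm}[Compactness]\label{thm:1}
Suppose Assumption \ref{asmp} for $n\in\N$. Then there are a subsequence and coefficients on $X_\infty$, satisfying Assumption \ref{asmp} with a possibly larger $\Lambda$, such that {\rm(R)} and {\rm(P)} hold along the subsequence. If $\beta_n\le Mm_n$ for all $n$, then $\beta_\infty\le M'm_\infty$ for some $M'$; that is, uniformly bounded coefficients have bounded limits.
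\end{thm}

The next theorem uses two further conditions. The first is one half of the convergence of $A_n$ introduced in \cite[Section 4]{S18}. The second holds if $\bb_2^n$ and $c_n$ are uniformly bounded, and it does not restrict $\bb_1^n$.
\begin{description}
\item[(A)] $\int\la A_n\nabla u_n,\nabla v_n\ra\,dm_n\to\int\la A_\infty\nabla u,\nabla v\ra\,dm_\infty$ whenever $u_n\to u$ strongly and $v_n\to v$ weakly in $W^{1,2}$.
\item[(U)] For $n\in\N$ we have $c_n\ll m_n$, and $q_n=|\bb_2^n|^2+|dc_n/dm_n|$ satisfies, for every $R$,
\[
\lim_{M\to\infty}\sup_{n\in\N}\int_{B_R\cap\{q_n>M\}}q_n\,dm_n=0 .
\]
\end{description}

\begin{thm}[Characterization]\label{thm:2}
Suppose Assumption \ref{asmp} for $n\in\EN$. Then {\rm(R)}, {\rm(P)} and {\rm(P$'$)} are equivalent. Under {\rm(A)} and {\rm(U)}, they are also equivalent to
\begin{description}
\item[(C)] $\bb^n\to\bb^\infty$ weakly, and $\kappa_n(f)\to\kappa_\infty(f)$ for all $f\in\Lb$.
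\end{description}
\end{thm}

\begin{thm}[Arbitrary initial distributions]\label{thm:3}
Suppose Assumption \ref{asmp} for $n\in\EN$. Suppose also that one of the following holds for all $n\in\EN$, with fixed $M,N<\infty$:
\begin{itemize}
\item[\rm(a)] $X_n$ is an RCD$^*(K,N)$ space, $|\bb_2^n|\le M$ and $|c_n|\le Mm_n$;
\item[\rm(b)] $A_n=I$, $\bb_2^n=0$, $|\bb_1^n|\le M$ and $|c_n|\le Mm_n$.
\end{itemize}
Then for each $n$ there is a unique weakly continuous family $(\PP_n^x)_{x\in X_n}$ such that $\PP_n^\nu=\int\PP_n^x\,\nu(dx)$ for all $\nu\ll m_n$, and this family is Markov. Define $\PP_n^\nu$ by the same formula for every $\nu\in\mathcal P(X_n)$. If {\rm(R)} holds, then
\[
\PP_n^{\nu_n}\to\PP_\infty^{\nu_\infty}\ \text{ weakly}\qquad\text{whenever }\nu_n\in\mathcal P(X_n)\ (n\in\EN)\text{ and }\nu_n\to\nu_\infty\text{ weakly}.
\]
If the hypotheses are only given for $n\in\N$, the limit coefficients in Theorem \ref{thm:1} can be chosen to satisfy {\rm(a)}, respectively {\rm(b)}.
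\end{thm}

\begin{rem}\label{rem:main}
We compare these results with earlier ones and comment on the hypotheses.
\begin{itemize}
\item[(i)] For $\nu_\infty\ll m_\infty$ we have $\PP_\infty^{\nu_\infty}(\zeta=T)=0$ for every finite $T$. Hence (P) contains the convergence in $C([0,T];X)$ of the laws restricted to $\{\zeta>T\}$, which is the conclusion of \cite[Theorem 1.2]{S18}. The hypotheses there imply Assumption \ref{asmp}, admissibility, (A), (U) and (C); for (C), see Remark \ref{rem:S}. Dual processes are obtained by exchanging $\bb^n_1$ and $\bb_2^n$ and transposing $A_n$.
\item[(ii)] Theorem \ref{thm:3}(a) contains \cite[Theorem 1.3]{S18} and needs neither a diameter bound nor conservativeness. Part (b) improves on \cite{S19} even for Brownian motions. There, convergence from points of RCD$(K,\infty)$ spaces is proved on time intervals $[\e,\infty)$, assuming unit mass or a heat kernel bound.
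\item[(iii)] Theorem \ref{thm:3} is false on RCD$(0,\infty)$ spaces for general $A_n$, even for smooth symmetric $A_n$ converging to $I$ (Example \ref{ex:points}). Condition (U) cannot be omitted from Theorem \ref{thm:2} (Example \ref{ex:U}). We do not claim that the $L^\infty$ bounds in Theorem \ref{thm:3} are optimal.
\end{itemize}
\end{rem}

\subsection{Organization of the Paper}
Section \ref{sec:pre} collects the facts about varying spaces that we use. Section \ref{sec:con} constructs the diffusions by estimates which also give tightness. Section \ref{sec:forms} proves compactness of the forms, and Section \ref{sec:laws} completes the proofs of Theorems \ref{thm:1} and \ref{thm:2}. Theorem \ref{thm:3} is proved in Section \ref{sec:points}. Section \ref{sec:ex} contains examples and counterexamples.

\section{Notation \& Preliminary Results}\label{sec:pre}

\subsection{Sobolev Functions on Varying Spaces}
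We use the first-order calculus of \cite{G}: locality, the chain rule and the Leibniz rule. The spaces $W_n$ and $L^2(TX_n)$ are separable Hilbert spaces, $\Lb$ is dense in $W_n$, and finite sums $\sum\one_{E_i}\nabla f_i$ are dense in $L^2(TX_n)$. Derivations are identified with vector fields by $\bb(f)=\la\bb,\nabla f\ra$. We put
\[
\chi_R=1\wedge\bigl(R+1-d(\cdot,\x_\infty)\bigr)^+
\]
and write $F^\e$ for the open $\e$-neighbourhood of $F$. Constants $C$ never depend on $n$.

A sequence $f_n\in L^2(m_n)$ converges \emph{weakly in $L^2$} to $f\in L^2(m_\infty)$ if its norms are bounded and $\int hf_n\,dm_n\to\int hf\,dm_\infty$ for all $h\in\Lb$. It converges \emph{strongly} if also $\|f_n\|_2\to\|f\|_2$. We recall some facts from \cite[Section 3]{AH}. Bounded sequences have weakly convergent subsequences. Scalar products of a strongly and a weakly convergent sequence converge. Strong convergence is preserved by sums, truncations and multiplication by bounded continuous functions. Approximating the limit by elements of $\Lb$, we also get
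\begin{equation}\label{eq:ui}
f_n\to f\text{ strongly in }L^2,\quad m_n(E_n)\to0\qquad\Longrightarrow\qquad\int_{E_n}f_n^2\,dm_n\to0 .
\end{equation}

We say that $f_n\to f$ \emph{weakly in $W^{1,2}$} if $f_n\to f$ weakly in $L^2$ and $\sup_n\|f_n\|_W<\infty$. We say that $f_n\to f$ \emph{strongly in $W^{1,2}$} if $f_n\to f$ strongly in $L^2$ and $\|f_n\|_W\to\|f\|_W$. The curvature bound enters Theorems \ref{thm:1} and \ref{thm:2} only through the following known results.

\begin{thm}\label{thm:known}
In the setting of Section 1.2, the following hold.
\begin{itemize}
\item[\rm(i)] {\rm(\cite[Theorem 4.24]{St})} $m_n(B_R)\le Ce^{CR^2}$ for all $R$ and $n$.
\item[\rm(ii)] {\rm(\cite[Theorem 6.8]{GMS})} If $f_n\to f$ weakly in $W^{1,2}$, then $f\in W_\infty$ and $\|f\|_W\le\liminf\|f_n\|_W$. Every $f\in W_\infty$ is a strong $W^{1,2}$-limit of some $f_n\in W_n$.
\item[\rm(iii)] {\rm(\cite[Theorem 6.3]{GMS})} If $f_n\to f$ weakly in $W^{1,2}$, then $\chi_Rf_n\to\chi_Rf$ strongly in $L^2$ for every $R$.
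\item[\rm(iv)] {\rm(\cite[Theorem 5.7]{AH})} If $f_n\to f$ strongly in $W^{1,2}$, then $|\nabla f_n|\to|\nabla f|$ strongly in $L^2$.
\end{itemize}
\end{thm}

The constant in (i) is uniform because Sturm's bound depends only on $K$ and on two-sided bounds for the masses of two concentric balls. Applying (ii) to $f_n+tg_n$, $t\in\R$, shows that the $W$-scalar products of a strongly and a weakly convergent sequence converge. In particular, strong $W^{1,2}$-convergence is linear.

For each $v\in\Lb$ we fix a sequence $\bar v_n\to v$, strongly convergent in $W^{1,2}$, which is \emph{uniformly bounded and vanishes outside a common ball}. To obtain it, truncate a sequence given by (ii) at $\pm\sup|v|$ and multiply by $\chi_R$, where $\supp v\subset B_{R-1}$. Strong convergence survives the first step by (ii) and the second by (iv). The constant sequence $v$ converges weakly in $W^{1,2}$, but in general not strongly.

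\begin{lem}\label{lem:cut}
Given $R,\e,\eta>0$, there are a finite set $F\subset X$ and $0\le g\in\Lb$ such that $g=1$ on $B_R\setminus F^\e$ and $\|g\|_{W_n}\le\eta$ for all $n$.
\end{lem}
\begin{proof}
By Prokhorov's theorem there is a compact set $Z$ for which $\sup_nm_n(B_{R+1}\setminus Z)$ is as small as we wish. Let $F$ be a finite $\e/2$-net of $Z$, and let $g=\chi_R\,(1\wedge2\e^{-1}d(\cdot,Z))$. Both $g$ and $|\nabla g|$ are bounded by $1+2/\e$ and vanish a.e.\ outside $B_{R+1}\setminus Z$.
\end{proof}

\subsection{Weak Convergence of Derivations}
The following is a variant of the notion in \cite{AST}.

\begin{defn}
Let $V_n$ be vector fields on $X_n$ with $\sup_n\int_{B_R}|V_n|^2dm_n<\infty$ for all $R$. We say that $V_n\to V$ \emph{weakly} if
\[
\int\phi\la V_n,\nabla f_n\ra\,dm_n\to\int\phi\la V,\nabla f\ra\,dm_\infty
\]
whenever $\phi\in\Lb$ and $f_n\to f$ strongly in $W^{1,2}$.
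\end{defn}

\begin{lem}\label{lem:vf}
Every sequence $V_n$ with these bounds has a weakly convergent subsequence. A weak limit satisfies $\|\phi V\|_2\le\liminf\|\phi V_n\|_2$ for $\phi\in\Lb$.
\end{lem}
\begin{proof}
Consider finite sums $Z_n=\sum_i\phi_i\nabla f_{i,n}$ and $Z=\sum_i\phi_i\nabla f_i$, with $\phi_i\in\Lb$ and $f_{i,n}\to f_i$ strongly. Theorem \ref{thm:known}(iv) and polarization give $\|Z_n\|_2\to\|Z\|_2$. If all $\phi_i$ are supported in $B_R$, then $\limsup|\int\la V_n,Z_n\ra dm_n|\le C_R\|Z\|_2$, and such $Z$ are dense in $\one_{B_R}L^2(TX_\infty)$. A diagonal argument and the Riesz theorem give $V$. The inequality follows from
$\int\la\phi V,Z\ra dm_\infty=\lim\int\la\phi V_n,Z_n\ra dm_n\le\|Z\|_2\liminf\|\phi V_n\|_2$.
\end{proof}

\section{Construction of Non-symmetric Diffusions}\label{sec:con}
We suppose Assumption \ref{asmp} and omit the index $n$ where possible. By (i), the identity on $\Lb$ extends to a bounded map $W\to L^2(\beta)$. Integrals of Sobolev functions against $c$ or $\beta$ are understood through this map. It commutes with multiplication by bounded Lipschitz functions and with $u\mapsto(u-k)^+$, $k\ge0$, since these operations are continuous in both spaces.

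Thus $\E$ extends to $W$, with $|\E(u,v)|\le C\|u\|_W\|v\|_W$, and $\E_\alpha=\E+\alpha(\cdot,\cdot)_{L^2}$ is coercive for $\alpha\ge\Lambda$. Let $G_\alpha$ be the resolvent, defined by $\E_\alpha(G_\alpha f,v)=(f,v)$. Let $T_t$ be the associated strongly continuous semigroup, with $\|T_t\|\le e^{\Lambda t}$, and let $\hat G_\alpha,\hat T_t$ be the adjoints; see \cite[Chapter I]{MR}. For $h\in W$, the function $w=\alpha G_\alpha h-h$ satisfies
\begin{equation}\label{eq:w}
\E_\alpha(w,\cdot)=-\E(h,\cdot),\qquad\text{and hence}\qquad\|w\|_W^2+(\alpha-\Lambda)\|w\|_2^2\le C\|h\|_W^2 .
\end{equation}
None of this uses (iii). If $v\in W$ vanishes outside $B_R$, then $\kappa(v)=\E(\chi_R,v)$. By density, (iii) extends to such $v\geq0$.

\begin{lem}\label{lem:basic}
The semigroup $T_t$ is sub-Markovian. There is $C_0\ge\Lambda$ such that, for $u\in W$ and bounded Lipschitz $\psi$,
\begin{align}
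|\E(u,\psi^2u)-\E(\psi u,\psi u)|&\le C\|u\nabla\psi\|_2\bigl(\|\psi u\|_W+\|u\nabla\psi\|_2\bigr),\label{eq:comm}\\
\E(u,\psi^2u)&\ge\frac\lambda2\|\psi u\|_W^2-C_0\int(\psi^2+|\nabla\psi|^2)u^2\,dm.\label{eq:wc}
\end{align}
\end{lem}
\begin{proof}
Let $k\ge0$ and $z=(u-k)^+$. For $u\in\Lb$ we have $\E(u,z)-\E(z,z)=k\kappa(z)\ge0$. By continuity, $\E(z,z)\le\E(u,z)$ for all $u\in W$. If $u=\alpha G_\alpha f$ with $f\le k$, then $\E(z,z)\le\alpha(f-u,z)\le-\alpha\|z\|_2^2$, so $z=0$. Taking $k=0,1$ shows that $\alpha G_\alpha$, and hence $T_t$, is sub-Markovian.

With $y=\psi u$ and $V=u\nabla\psi$, the difference in \eqref{eq:comm} equals
\[
\int\Bigl(\tfrac12\la A\nabla y,V\ra-\tfrac12\la AV,\nabla y\ra-\tfrac12\la AV,V\ra-y\la\bb,V\ra\Bigr)dm .
\]
So (i) gives \eqref{eq:comm}. Then (ii) and Young's inequality give \eqref{eq:wc}.
\end{proof}

\begin{rem}
Assumption \ref{asmp} implies pointwise ellipticity, $\la AV,V\ra\ge2\lambda|V|^2$. To see this, add the inequalities (ii) for $\phi\cos(kg)$ and $\phi\sin(kg)$, where $\phi,g\in\Lb$, divide by $k^2$ and let $k\to\infty$. In particular, the limit $A_\infty$ in Theorem \ref{thm:1} is uniformly elliptic.
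\end{rem}

Adjoin a cemetery $\partial$ to $X$, at which all functions vanish. Since $X$ is Polish, each $T_t$ is given by a sub-probability kernel. For a finite measure $\nu\ll m$, Kolmogorov's theorem gives a Markov process $(Y_t)_{t\in\Q_{\ge0}}$ in $X\cup\{\partial\}$ with initial measure $\nu$, transition operators $T_t$ and absorbing state $\partial$. Denote its law, of total mass $\nu(X)$, by $Q^\nu$. The law of $Y_t$ on $X$ is absolutely continuous. If $\nu=\phi m$ with $\phi\in L^2$, its density is $\hat T_t\phi$.

\begin{lem}[Hitting estimate]\label{lem:hit}
Let $0\le g\in\Lb$ and $0\le\phi\in L^1\cap L^2(m)$. Suppose that $d(\cdot,\supp g)\ge D\ge0$ a.e.\ on $\{\phi>0\}$. Then, for all $\theta\ge1$ and $T>0$,
\[
Q^{\phi m}\bigl(g(Y_t)\ge1\text{ for some }t\in\Q\cap[0,T]\bigr)\le C\theta^2e^{2C_0\theta^2T-\theta D}\|\phi\|_2\|g\|_W .
\]
\end{lem}
\begin{proof}
Let $\alpha=2C_0\theta^2$. By Stampacchia's theorem there is $p\in W$ with $p\ge g$ and
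\begin{equation}\label{eq:vi}
\E_\alpha(p,v-p)\ge0\qquad\text{for all }v\in W\text{ with }v\ge g .
\end{equation}
In particular, $\E_\alpha(p,v)\ge0$ for $v\ge0$. Taking $v=\int_0^te^{-\alpha s}\hat T_sf\,ds$ with $f\ge0$ gives $(p-e^{-\alpha t}T_tp,f)\ge0$. So $e^{-\alpha t}p(Y_t)$ is a non-negative supermartingale. By the maximal inequality, the quantity to be estimated is at most $e^{\alpha T}\int p\phi\,dm$.

Let $\psi=\exp\bigl(\theta(d(\cdot,\supp g)\wedge D)\bigr)$. Then $|\nabla\psi|\le\theta\psi$, and $\psi=1$ on $\supp g$. The function $v=p-e^{-2\theta D}\psi^2(p-g)$ is allowed in \eqref{eq:vi}. Together with \eqref{eq:wc} and locality, this yields
\[
\frac\lambda2\|\psi p\|_W^2\le\E_\alpha(p,\psi^2p)\le\E_\alpha(p,g)=\E_\alpha(\psi p,g)\le C\theta^2\|\psi p\|_W\|g\|_W .
\]
Finally, $\int p\phi\,dm\le e^{-\theta D}\|\psi p\|_2\|\phi\|_2$.
\end{proof}

On $\Omega$, put $S_t=\gamma_t$ for $t<\zeta$ and $S_t=\partial$ for $t\ge\zeta$.

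\begin{prop}\label{prop:tight}
For every finite $\nu\ll m_n$ there is a unique measure $\PP_n^\nu$ on $\Omega$ of mass $\nu(X)$ such that, for all $k\ge0$, $t_j\ge0$ and $f_j\in\Lb$,
\begin{equation}\label{eq:fdd}
\EE_n^\nu\Bigl[f_0(S_0)\prod_{j=1}^kf_j(S_{t_1+\dots+t_j})\Bigr]=\int f_0\,T^n_{t_1}\bigl(f_1T^n_{t_2}(\cdots T^n_{t_k}f_k)\bigr)\,d\nu .
\end{equation}
It satisfies $\PP_n^\nu(\zeta=t)=0$ for every $t\in[0,\infty)$. If $(\nu_n)$ is admissible, then $(\PP_n^{\nu_n})$ is tight.
\end{prop}
\begin{proof}
For rational $T$, let $\mathcal R_T=X\cap\{Y_t:t\le T\}$. Let $\omega_T(\delta)$ be the supremum of $d(Y_s,Y_t)$ over rational $s,t\le T$ with $|s-t|\le\delta$ and $Y_s,Y_t\in X$. We claim that, for every admissible sequence and all $\e,\eta>0$,
\begin{gather}
\lim_{R\to\infty}\sup_nQ_n^{\nu_n}(\mathcal R_T\not\subset B_R)=0,\label{eq:t1}\\
\sup_nQ_n^{\nu_n}(\mathcal R_T\not\subset F^\e)\le\eta\quad\text{for some finite }F\subset X,\label{eq:t2}\\
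\lim_{\delta\to0}\sup_nQ_n^{\nu_n}(\omega_T(\delta)>6\e)=0 .\label{eq:t3}
\end{gather}
In each case we may discard from $\nu_n$ a part of uniformly small mass. So we may assume that the densities $\phi_n$ are bounded in $L^2$ and vanish outside one ball $B_r$.

\emph{Proof of \eqref{eq:t1}.} The function $g_k=\chi_{k+1}-\chi_{k-1}$ equals $1$ on $B_{k+1}\setminus B_k$. By Theorem \ref{thm:known}(i), $\|g_k\|_W\le Ce^{ak^2}$ for some $a>0$. Fix a rational $T_0>0$ with $2C_0(2a+4)^2T_0\le1$; it does not depend on $(\nu_n)$. For $k\ge2r+2$, apply Lemma \ref{lem:hit} with $D=k/2$ and $\theta=(2a+4)k$. It bounds the probability of visiting $B_{k+1}\setminus B_k$ by time $T_0$ by $Ck^2e^{-k^2}$. Summation over $k$ proves \eqref{eq:t1} for $T=T_0$. It follows that the measures $(\hat T^n_{T_0}\phi_n)m_n$, whose densities are bounded in $L^2$, are again admissible. The Markov property and induction give \eqref{eq:t1} for all multiples of $T_0$.

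\emph{Proof of \eqref{eq:t2}.} Choose $R$ by \eqref{eq:t1}. Then apply Lemma \ref{lem:hit}, with $D=0$ and $\theta=1$, to the function of Lemma \ref{lem:cut}.

\emph{Proof of \eqref{eq:t3}.} Take $F$ from \eqref{eq:t2} and $R$ with $F^\e\subset B_R$. For $y\in F$ put
\[
g_y=\chi_R\bigl(1\wedge\e^{-1}(d(\cdot,y)-2\e)^+\bigr).
\]
Let $\delta\le1$ be rational, and suppose that $\mathcal R_T\subset F^\e$ and $\omega_T(\delta)>6\e$. Then there are an integer $j\le T/\delta$ and $y\in F$ such that $Y_{j\delta}\in B_\e(y)$ and $g_y(Y_t)=1$ for some $t\in[j\delta,(j+2)\delta]$. Apply Lemma \ref{lem:hit} to the density $\one_{B_\e(y)}\hat T^n_{j\delta}\phi_n$, with $D=\e$ and $\theta=\delta^{-1/2}$. Summing over $j$ and $y$ gives
\[
Q_n^{\nu_n}(\omega_T(\delta)>6\e)\le\eta+C\delta^{-2}e^{-\e/\sqrt\delta},
\]
with $C$ independent of $n$ and $\delta$. This proves \eqref{eq:t3}.

\emph{Construction.} A single sub-probability measure $\nu\ll m$ is admissible for the constant sequence of spaces. Put $\zeta=\inf\{t:Y_t=\partial\}$. By \eqref{eq:t3} and completeness, $Y|_{\Q\cap[0,\zeta)}$ extends a.s.\ to a continuous path $\gamma$ which is constant after $\zeta$. If $\zeta=0$, take $\gamma\equiv Y_0$. For $f\in\Lb$ we have $f(Y_s)\to f(S_t)$ as rational $s>t$ decrease to $t$. The right side of \eqref{eq:fdd} is continuous in the times, so \eqref{eq:fdd} follows.

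The case $k=0$ shows that $\zeta>0$ a.s. Then $S$ determines $(\gamma,\zeta)$, which gives uniqueness. The function $t\mapsto\EE^\nu[f(\gamma_t);t<\zeta]$ is continuous, so $\EE^\nu[f(\gamma_t);\zeta=t]=0$ for all $t>0$ and $f\in\Lb$. Finally, \eqref{eq:t2} and \eqref{eq:t3} are the Arzel\`a--Ascoli conditions for tightness of $\gamma$, and $[0,\infty]$ is compact.
\end{proof}

\section{Convergence of Non-symmetric Forms}\label{sec:forms}
In this section we suppose Assumption \ref{asmp} for $n\in\N$ and write $a_n=\E^n_\Lambda$. We pass to subsequences without changing notation.

\begin{lem}\label{lem:beta}
For $v\in\Lb$ we have $\int(\bar v_n-v)^2d\beta_n\to0$. Along a subsequence, $\beta_n$ converges against $\Lb$ to a measure $\beta\ge m_\infty$ on $X_\infty$, and $\int v^2d\beta\le\Lambda\|v\|_{W_\infty}^2$ for all $v\in\Lb$.
\end{lem}
\begin{proof}
By Assumption \ref{asmp}(i), $\beta_n(B_R)\le\Lambda\|\chi_R\|_W^2\le C_R$. Let $z_n=(|\bar v_n-v|-\e)^+$. Then $m_n(z_n>0)\to0$, so $\|z_n\|_W\to0$ by \eqref{eq:ui} and Theorem \ref{thm:known}(iv). Hence $z_n\to0$ in $L^2(\beta_n)$. Since $|\bar v_n-v|\le\e\one_{B_R}+z_n$ for a fixed $R$, the first claim follows.

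Lemma \ref{lem:cut} gives finite sets $F$ with $\beta_n(B_R\setminus F^\e)\le\Lambda\eta^2$ for all $n$. Thus the $\beta_n$ are tight on bounded sets, and a subsequence has a limit $\beta$. We have $\int v^2d\beta=\lim\int\bar v_n^2d\beta_n\le\Lambda\|v\|^2_{W_\infty}$. This also shows that $\beta$ is concentrated on $X_\infty$.
\end{proof}

\begin{lem}[Correctors]\label{lem:corr}
Along a subsequence, there is a bounded bilinear form $a$ on $W_\infty$, with $a(u,u)\ge\lambda\|u\|_W^2$, which has the following property. Every $u\in W_\infty$ is the weak $W^{1,2}$-limit of a sequence $u_n$ such that $\limsup\|u_n\|_W\le C\|u\|_W$ and
\begin{equation}\label{eq:corr}
a_n(u_n,y_n)\to a(u,y)\qquad\text{whenever }y_n\to y\text{ weakly in }W^{1,2},
\end{equation}
also along further subsequences.
\end{lem}
\begin{proof}
Define $J_n:W_n\to W_n$ by $a_n(J_ng,\cdot)=\la g,\cdot\ra_W$. Then $C^{-1}\|g\|_W\le\|J_ng\|_W\le\lambda^{-1}\|g\|_W$. Use a diagonal argument over a countable dense subset of $W_\infty$, together with Theorem \ref{thm:known}(ii). It gives a subsequence and a bounded linear operator $J$ such that $J_ng_n\to Jg$ weakly whenever $g_n\to g$ strongly in $W^{1,2}$. Then
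\[
\la g,Jg\ra_W=\lim a_n(J_ng_n,J_ng_n)\ge\lambda\limsup\|J_ng_n\|_W^2\ge\lambda\max\{\|Jg\|_W^2,\,C^{-2}\|g\|_W^2\}.
\]
By the Lax--Milgram theorem, $J$ is invertible. Put $a(u,v)=\la J^{-1}u,v\ra_W$ and $u_n=J_ng_n$, where $g_n\to J^{-1}u$ strongly.
\end{proof}

We call such a sequence a \emph{corrector} of $u$. By coercivity and \eqref{eq:corr}, two correctors of $u$ differ by $o(1)$ in $W_n$. Hence correctors depend linearly on $u$ up to $o(1)$. We fix a subsequence as in the two lemmas and define the measures
\[
\en_n(y)=|\nabla y|^2m_n+y^2\beta_n\quad(y\in W_n),\qquad\en(u)=|\nabla u|^2m_\infty+u^2\beta\quad(u\in\Lb).
\]

\begin{lem}\label{lem:loc}
Let $u_n$ be a corrector of $u\in\Lb$, and let $w_n=u_n-\bar u_n$. If $\phi$ is Lipschitz and constant outside a bounded set, then
\begin{equation}\label{eq:loc}
\lambda\|\phi w_n\|_W^2\le-a_n(\bar u_n,\phi^2w_n)+o(1).
\end{equation}
Moreover,
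\begin{equation}\label{eq:energy}
\limsup_n\int\phi^2\,d\en_n(u_n)\le C\int\phi^2\,d\en(u)\qquad(\phi\in\Lb),
\end{equation}
where $C$ depends only on $\lambda,\Lambda$. Correctors of all elements of $W_\infty$ converge strongly in $L^2$.
\end{lem}
\begin{proof}
Since $w_n\to0$ weakly in $W^{1,2}$, Theorem \ref{thm:known}(iii) gives $\|w_n\nabla\phi\|_2\to0$. By \eqref{eq:comm},
\[
\lambda\|\phi w_n\|_W^2\le a_n(\phi w_n,\phi w_n)=a_n(w_n,\phi^2w_n)+o(1).
\]
By \eqref{eq:corr}, $a_n(u_n,\phi^2w_n)\to0$. This proves \eqref{eq:loc}.

We have $\nabla(\phi^2w_n)=\phi\nabla(\phi w_n)+o(1)$ in $L^2$. So the Cauchy--Schwarz inequality and Assumption \ref{asmp}(i) give
\[
|a_n(\bar u_n,\phi^2w_n)|\le C\Bigl(\int\phi^2d\en_n(\bar u_n)\Bigr)^{1/2}\|\phi w_n\|_W+o(1),\qquad
\int\phi^2d\en_n(w_n)\le C\|\phi w_n\|_W^2+o(1).
\]
By Theorem \ref{thm:known}(iv) and Lemma \ref{lem:beta}, $\int\phi^2d\en_n(\bar u_n)\to\int\phi^2d\en(u)$. With \eqref{eq:loc}, this proves \eqref{eq:energy}.

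For $\phi=1-\chi_R$ and large $R$, the right side of \eqref{eq:loc} is $o(1)$. Together with Theorem \ref{thm:known}(iii), this gives $\|w_n\|_2\to0$. Strong $L^2$-convergence for general $u\in W_\infty$ follows by density from $\limsup\|u_n\|_W\le C\|u\|_W$.
\end{proof}

\begin{thm}\label{thm:forms}
There are coefficients on $X_\infty$, satisfying Assumption \ref{asmp} with a possibly larger constant in {\rm(i)}, such that $a=\E^\infty_\Lambda$ and $\beta_\infty\le C\beta$. Property {\rm(R)} holds along the subsequence.
\end{thm}
\begin{proof}
\emph{Limits of fluxes.} Let $\mathcal D\subset\Lb$ be a countable $\Q$-vector space which is dense in $W_\infty$ and contains $\chi_R$ for all $R\in\N$. For $u\in\mathcal D$ with corrector $u_n$, put
\[
\sigma_n(u)=\tfrac12A_n\nabla u_n+u_n\bb_2^n,\qquad\pi_n(u)=\bb_1^n(u_n)m_n+u_nc_n .
\]
Then $|\sigma_n(u)|^2m_n\le C\en_n(u_n)$, and $|\pi_n(u)|\le t\beta_n+t^{-1}\en_n(u_n)$ for every $t>0$. The total masses of $\en_n(u_n)$ are bounded. Taking $t$ large, we see that the $|\pi_n(u)|$ are bounded and tight on bounded sets.

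Along a further subsequence, therefore, $\sigma_n(u)\to\sigma(u)$ weakly and $\pi_n(u)\to\pi(u)$ against $\Lb$, for all $u\in\mathcal D$. The maps $\sigma$ and $\pi$ are $\Q$-linear. By \eqref{eq:energy} and Lemma \ref{lem:vf},
\[
|\sigma(u)|^2m_\infty\le C\en(u),\qquad|\pi(u)|\le t\beta+Ct^{-1}\en(u)\quad(t>0).
\]
Write $\beta=\rho^2m_\infty+\beta^s$, with $\beta^s\perp m_\infty$ and $\rho\ge1$. Then $\pi(u)=\pi^a(u)m_\infty+\pi^s(u)\beta^s$. Optimizing pointwise over rational $t$, we obtain
\begin{equation}\label{eq:pt}
|\sigma(u)|+\rho^{-1}|\pi^a(u)|\le C(|\nabla u|+\rho|u|)\quad m_\infty\text{-a.e.},\qquad|\pi^s(u)|\le C|u|\quad\beta^s\text{-a.e.}
\end{equation}

\emph{The coefficients.} On $B_R$ define $\bb_2^\infty=\sigma(\chi_R)$ and $c_\infty=\pi(\chi_R)$. By \eqref{eq:pt} these definitions are consistent in $R$, and $|\bb_2^\infty|\le C\rho$, $|c_\infty|\le C\beta$. Apply \eqref{eq:pt} to $u-s\chi_R$ for all $s\in\Q$, and at a.e.\ point $x\in B_R$ let $s\to u(x)$. We find that
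\[
|\sigma(u)-u\bb_2^\infty|\le C|\nabla u|,\qquad\pi(u)-uc_\infty=\ell(u)m_\infty\quad\text{with}\quad|\ell(u)|\le C\rho|\nabla u| .
\]
For finite Borel partitions $(E_i)$ and $u_i\in\mathcal D$, consider the maps
\[
\sum\one_{E_i}\nabla u_i\mapsto2\sum\one_{E_i}\bigl(\sigma(u_i)-u_i\bb_2^\infty\bigr),\qquad
\sum\one_{E_i}\nabla u_i\mapsto\rho^{-1}\sum\one_{E_i}\ell(u_i).
\]
By the last bounds they are well defined and pointwise bounded. Their domain is dense, so they extend to module morphisms on $L^2(TX_\infty)$. This gives $A_\infty$ and $\bb_1^\infty$, with $|A_\infty|\le C$ and $|\bb_1^\infty|\le C\rho$, such that
\[
\sigma(u)=\tfrac12A_\infty\nabla u+u\bb_2^\infty,\qquad\pi(u)=\bb_1^\infty(u)m_\infty+uc_\infty .
\]
In particular $\beta_\infty\le C\beta$, and Assumption \ref{asmp}(i) follows from Lemma \ref{lem:beta}.

\emph{Identification of the form.} For $u,v\in\mathcal D$,
\[
a_n(u_n,\bar v_n)=\int\la\sigma_n(u),\nabla\bar v_n\ra\,dm_n+\int\bar v_n\,d\pi_n(u)+\Lambda(u_n,\bar v_n).
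\]
By Lemma \ref{lem:beta}, $|\int(\bar v_n-v)\,d\pi_n(u)|\le C\|\bar v_n-v\|_{L^2(\beta_n)}\to0$. Letting $n\to\infty$ gives $a(u,v)=\E^\infty_\Lambda(u,v)$. By density this holds on $W_\infty$, and so Assumption \ref{asmp}(ii) holds.

\emph{Resolvents.} Let $f_n\to f$ strongly in $L^2$, and let $u_n$ be a corrector of $u=G^\infty_\Lambda f$. The sequence $y_n=G^n_\Lambda f_n-u_n$ is bounded in $W_n$. Along any subsequence on which it has a weak limit $y$,
\[
\lambda\|y_n\|_W^2\le(f_n,y_n)-a_n(u_n,y_n)\to(f,y)-a(u,y)=0 .
\]
By Lemma \ref{lem:loc}, the resolvents converge at $\alpha=\Lambda$. Since $\|G^n_\alpha\|\le1/\lambda$ for all $\alpha\ge\Lambda$, the Neumann series extends this to all $\alpha\ge\Lambda$, in steps of length $\lambda/2$.

\emph{The sign condition.} The bound $\alpha G^n_\alpha\chi_R\le1$ passes to the limit. Hence, for $0\le v\in\Lb$ supported in $B_R$,
\[
\E^\infty(\alpha G^\infty_\alpha\chi_R,v)=\alpha(\chi_R-\alpha G_\alpha^\infty\chi_R,v)\ge0 .
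\]
By \eqref{eq:w}, $\alpha G^\infty_\alpha\chi_R\to\chi_R$ weakly in $W_\infty$ as $\alpha\to\infty$. Thus $\kappa_\infty(v)=\E^\infty(\chi_R,v)\ge0$.
\end{proof}

We now compute the limit under (U). Let $\LL_n(u,v)=\E^n(u,v)-\frac12\int\la A_n\nabla u,\nabla v\ra dm_n$ be the lower-order part of the form. For bounded $u,v\in W_n$ with bounded support, the Leibniz rule gives
\begin{equation}\label{eq:L}
\LL_n(u,v)=\int\bb^n(u)v\,dm_n+\kappa_n(uv).
\end{equation}
In the next lemma, positivity of $\kappa_n$ takes the place of a bound on divergences. The idea is that of Murat's compactness lemma for positive distributions \cite{Mu}.

\begin{lem}\label{lem:murat}
Suppose {\rm(U)}. Let $u\in\Lb$, and let $h_n=\bar u_n$ or $h_n=u$. If $y_n\to0$ weakly in $W^{1,2}$, then $\LL_n(h_n,y_n)\to0$.
\end{lem}
\begin{proof}
Let all $h_n$ vanish outside $B_R$. We may replace $y_n$ by $\chi_Ry_n$, so that $\|y_n\|_2\to0$. Put $t_n=(-\e)\vee(y_n\wedge\e)$ and $E_n=\{|y_n|>\e\}$. Then $m_n(E_n)\to0$. By (U), \eqref{eq:ui} and Theorem \ref{thm:known}(iv),
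\[
|\LL_n(h_n,y_n-t_n)|\le C\Bigl(\int_{E_n}(|\nabla h_n|^2+q_nh_n^2)\,dm_n\Bigr)^{1/2}\|y_n-t_n\|_W\to0 .
\]
On the other hand, $|h_nt_n|\le C\e\chi_R$. So \eqref{eq:L} and the positivity of $\kappa_n$ give
\[
|\LL_n(h_n,t_n)|\le\e\int|\bb^n||\nabla h_n|\,dm_n+C\e\,\kappa_n(\chi_R)\le C\e .
\]
As $\e$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:ident}
Suppose {\rm(U)}, and let $\E'=a-\Lambda(\cdot,\cdot)$ be the limit form along a subsequence as above.
\begin{itemize}
\item[\rm(i)] The coefficients $\bb_2^\infty$ and $c_\infty$ constructed in Theorem \ref{thm:forms} are weak limits of a subsequence of $\bb_2^n$ and $c_n$.
\item[\rm(ii)] If {\rm(A)} holds with some limit $A$ in place of $A_\infty$, then for $u,v\in\Lb$,
\begin{equation}\label{eq:ident}
\E'(u,v)=\frac12\int\la A\nabla u,\nabla v\ra\,dm_\infty+\lim_n\Bigl(\int\bb^n(\bar u_n)v\,dm_n+\kappa_n(uv)\Bigr).
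\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $u=\chi_R$, and let $\phi\in\Lb$ be supported in $B_R$. Then $\|\phi\nabla\bar u_n\|_2\to0$. By Lemma \ref{lem:murat}, the right side of \eqref{eq:loc} tends to $0$. With Lemma \ref{lem:beta}, this gives $\int\phi^2d\en_n(u_n-\chi_R)\to0$. Hence $\phi(\sigma_n(u)-\bb_2^n)\to0$ in $L^2$-norm, and $\phi(\pi_n(u)-c_n)\to0$ in total variation.

(ii) Take $\phi=1$ in \eqref{eq:loc}. By (A) and Lemma \ref{lem:murat}, $\|u_n-\bar u_n\|_W\to0$. So \eqref{eq:corr} with $y_n=v$ gives $\E'(u,v)=\lim\E^n(\bar u_n,v)$. The principal part converges by (A). For the lower-order part we use \eqref{eq:L}, noting that $\kappa_n((\bar u_n-u)v)=\LL_n(\chi_R,(\bar u_n-u)v)\to0$ for large $R$, by Lemma \ref{lem:murat}.
\end{proof}

\section{Convergence of Laws}\label{sec:laws}
For $k\ge0$, $f_j\in\Lb$ and $\alpha_j\ge\Lambda$, define on $\Omega$
\begin{equation}\label{eq:Phi}
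\Phi=f_0(\gamma_0)\int_{(0,\infty)^k}\prod_{j=1}^ke^{-\alpha_jt_j}f_j(S_{t_1+\dots+t_j})\,dt_1\cdots dt_k .
\end{equation}
By dominated convergence, $\Phi$ is bounded and continuous. These functions determine a probability measure on $\Omega$, even if only large $\alpha_j$ are used. Indeed, by Laplace inversion and right continuity they determine the joint law of $\gamma_0$ and $S$, and this pair determines $(\gamma,\zeta)$. By \eqref{eq:fdd},
\begin{equation}\label{eq:F}
\EE_n^\nu[\Phi]=\int f_0F_n\,d\nu,\qquad F_n=G^n_{\alpha_1}\bigl(f_1G^n_{\alpha_2}(\cdots G^n_{\alpha_k}f_k)\bigr),
\end{equation}
where $F_n=1$ if $k=0$.

\begin{lem}\label{lem:RP}
Under Assumption \ref{asmp} for $n\in\EN$, {\rm(R)} implies {\rm(P)}.
\end{lem}
\begin{proof}
By Proposition \ref{prop:tight}, it suffices to prove convergence of the integrals in \eqref{eq:F}. This is clear for $k=0$. For $k\ge1$, the functions $g_n=f_0F_n$ are uniformly bounded and converge strongly in $L^2$ to $g_\infty$. Choose $h\in\Lb$ with the same bound, within $\e$ of $g_\infty$ in both $L^2(m_\infty)$ and $L^1(\nu_\infty)$. Then $\int h\,d\nu_n\to\int h\,d\nu_\infty$, and
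\[
\limsup_n\int|g_n-h|\,d\nu_n\le C\sup_n\nu_n(\phi_n>R)+R^{1/2}\e .
\]
Let $\e\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Combine Theorem \ref{thm:forms} with Lemma \ref{lem:RP}. If $\beta_n\le Mm_n$, then $\beta_\infty\le C\beta\le CMm_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let (L) be the statement that every subsequential limit form $\E'$ given by Theorem \ref{thm:forms} equals the prescribed form $\E^\infty$. That theorem applies to every subsequence, so (L) implies (R). By Lemma \ref{lem:RP}, (R) implies (P). To get (P$'$) from (P), take $\nu_n$ proportional to $e^{-Cd(\cdot,\x_\infty)^2}m_n$ with $C$ large.

Suppose (P$'$). Then $\E'$ and $\E^\infty$ give the same law with initial distribution $\nu_\infty$. Since $\nu_\infty$ is equivalent to $m_\infty$, \eqref{eq:fdd} with $k=1$ shows that their semigroups agree. Hence the forms agree, and (L) holds.

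Now assume (A) and (U). By \eqref{eq:ident} and \eqref{eq:L}, (C) implies (L). Conversely, (L) and \eqref{eq:ident} give, along the whole sequence,
\[
\int\bb^n(\bar u_n)v\,dm_n+\kappa_n(uv)\to\int\bb^\infty(u)v\,dm_\infty+\kappa_\infty(uv)\qquad(u,v\in\Lb).
\]
Take $u=\chi_R$ with $\supp v\subset B_R$. Since $\|v\nabla\bar u_n\|_2\to0$, we get $\kappa_n(v)\to\kappa_\infty(v)$. Therefore $\int\bb^n(\bar u_n)v\,dm_n\to\int\bb^\infty(u)v\,dm_\infty$ for all $u,v\in\Lb$. The $\bb^n$ are bounded in $L^2$ on bounded sets and $\Lb$ is dense in $W_\infty$, so $\bb^n\to\bb^\infty$ weakly.
\end{proof}

\begin{rem}\label{rem:S}
The hypotheses of \cite{S18} imply (C). There $\kappa_n=c_n-(\operatorname{div}\bb_2^n)m_n$ converges by assumption. Also, $\int\phi\,\bb_i^n(f)\,dm_n\to\int\phi\,\bb_i^\infty(f)\,dm_\infty$ for $\phi\in\Lb$ and for a family of bounded Lipschitz functions $f$ which is dense in $W_\infty$. We may replace $f$ by any sequence $f_n$ converging to it strongly in $W^{1,2}$, because
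\[
\int\phi\,\bb_i^n(f_n-f)\,dm_n=-\int(f_n-f)\bigl(\bb_i^n(\phi)+\phi\operatorname{div}\bb_i^n\bigr)dm_n\to0 .
\]
\end{rem}

\section{Tightness for Arbitrary Starting Points}\label{sec:points}
We now assume the hypotheses of Theorem \ref{thm:3}. In both cases we show that resolvents are equicontinuous and that paths stay near their starting point for a short time. These two facts reduce the problem to Proposition \ref{prop:tight}. Suprema and oscillations of functions are essential ones.

In case (a), the measures $m_n$ are uniformly doubling at bounded scales \cite{EKS}. By \cite{R} and \cite[Section 9]{HK}, there is $q>2$ such that balls $B$ of radius $r\le1$ in $X_n$ satisfy
\begin{equation}\label{eq:PI}
\fint_B|f-f_B|\le Cr\fint_B|\nabla f|,\qquad\Bigl(\fint_B|f-f_B|^q\Bigr)^{1/q}\le Cr\Bigl(\fint_B|\nabla f|^2\Bigr)^{1/2}.
\end{equation}
In case (b), we use the following properties of $H_t=e^{t\Delta/2}$ on RCD$(K,\infty)$ spaces \cite{AGS1,AGS2,AGMR}. The semigroup is conservative, Sobolev functions with $|\nabla f|\le L$ have $L$-Lipschitz versions, and
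\begin{equation}\label{eq:BE}
\|\nabla H_tf\|_\infty\le e^{|K|t}\|\nabla f\|_\infty,\qquad\|\nabla H_tf\|_\infty\le Ce^{|K|t}t^{-1/2}\|f\|_\infty .
\end{equation}

The first lemma is De Giorgi's classical argument, in the form we need. For its use with form-bounded drifts in Euclidean space, see \cite{K}.

\begin{lem}\label{lem:DG}
Assume {\rm(a)}, and let $u\in W_n$ be bounded. Consider the condition
\begin{equation}\label{eq:sub}
\E^n(z,v)\le L\int\bigl(|\nabla v|+(1+|\bb^n_1|)v\bigr)dm_n,\qquad z=(u-k)^+,\quad v=\eta^2z,
\end{equation}
for all $\eta\in\Lb$ with $0\le\eta\le1$; the left side makes sense by locality. There are $C$ and $\vartheta<1$, depending only on $K,N,\lambda,\Lambda,L$, such that the following hold for $y\in X_n$ and $r\le1/2$.
\begin{itemize}
\item[\rm(i)] If \eqref{eq:sub} holds for all $k\ge k_0$, then
\[
\sup_{B_{r/2}(y)}u\le k_0+C\Bigl(\fint_{B_r(y)}((u-k_0)^+)^2\Bigr)^{1/2}+Cr .
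\]
\item[\rm(ii)] If $u$ and $-u$ satisfy \eqref{eq:sub} for all $k\in\R$, then $\osc_{B_{r/2}(y)}u\le\vartheta\osc_{B_{2r}(y)}u+Cr$.
\end{itemize}
\end{lem}
\begin{proof}
Write $B(s)=B_s(y)$. For $s<t\le1$, let $\eta$ be the linear cut-off between $B(s)$ and $B(t)$. By Assumption \ref{asmp}(i), the right side of \eqref{eq:sub} is at most
\[
C\,m_n\bigl(B(t)\cap\{u>k\}\bigr)^{1/2}\bigl(\|\eta z\|_W+\|z\nabla\eta\|_2\bigr).
\]
With \eqref{eq:wc}, this gives
\begin{equation}\label{eq:cacc}
\int_{B(s)}|\nabla z|^2\le\frac C{(t-s)^2}\int_{B(t)}z^2+C\,m_n\bigl(B(t)\cap\{u>k\}\bigr).
\end{equation}

(i) For $\ell\ge r$, put
\[
r_j=\frac r2(1+2^{-j}),\qquad k_j=k_0+\ell(1-2^{-j}),\qquad I_j=\ell^{-2}\fint_{B(r_j)}((u-k_j)^+)^2 .
\]
The proportion of $B(r_j)$ on which $u>k_{j+1}$ is at most $4^{j+1}I_j$. By \eqref{eq:PI} and \eqref{eq:cacc}, the function $z=(u-k_{j+1})^+$ satisfies $(\fint_{B(r_{j+1})}z^q)^{2/q}\le C4^j\ell^2I_j$. H\"older's inequality then gives $I_{j+1}\le C(4^jI_j)^{2-2/q}$. Since $2-2/q>1$, we have $I_j\to0$ whenever $I_0$ is below a fixed positive constant. This holds for $\ell=r+C(\fint_{B(r)}((u-k_0)^+)^2)^{1/2}$.

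(ii) Let $U=\sup_{B(2r)}u$, $\omega=\osc_{B(2r)}u$ and $k_j=U-2^{-j}\omega$. Let $p_j$ be the proportion of $B(r)$ on which $u>k_j$. Replacing $u$ by $-u$ if necessary, we have $p_1\le1/2$. Let $J$ be an integer, to be chosen in terms of the constants only. If $\omega<2^Jr$, there is nothing to prove.

Otherwise, for $1\le j<J$, apply the first inequality of \eqref{eq:PI} to $(u\wedge k_{j+1}-k_j)^+$, which vanishes on half of $B(r)$. With \eqref{eq:cacc} we get
\[
2^{-j-1}\omega\,p_{j+1}\le Cr(p_j-p_{j+1})^{1/2}\Bigl(\fint_{B(r)}|\nabla(u-k_j)^+|^2\Bigr)^{1/2}\le C2^{-j}\omega\,(p_j-p_{j+1})^{1/2}.
\]
Squaring and summing gives $(J-1)p_J^2\le C$. By (i), $\sup_{B(r/2)}u\le k_J+Cp_J^{1/2}2^{-J}\omega+Cr$. For $J$ large, this is at most $U-2^{-J-1}\omega+Cr$.
\end{proof}

\begin{lem}\label{lem:equi}
For every sufficiently large $\alpha$ there is a function $\varpi_\alpha(r)$, tending to $0$ as $r\to0$, such that
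\[
\osc_{B_r(y)}\alpha G^n_\alpha f\le\varpi_\alpha(r)\qquad\text{for all }n\in\EN,\ y\in X\text{ and }f\in L^2(m_n)\text{ with }|f|\le1 .
\]
\end{lem}
\begin{proof}
In case (a), let $u=\alpha G_\alpha f$, so that $|u|\le1$. Take $z,v$ as in \eqref{eq:sub}. Then
\[
\E(z,v)=\E(u,v)-k\kappa(v)=\alpha(f-u,v)-k\kappa(v).
\]
Since $\bb_2$ and $c$ are bounded, \eqref{eq:sub} holds for $|k|\le1$, with $L$ depending on $\alpha$ and $M$. It is trivial for $k>1$. The same applies to $-u$. The proof of Lemma \ref{lem:DG}(ii) uses only levels $k\ge-\|u\|_\infty$, so its conclusion holds. Iterating it gives a uniform H\"older bound.

In case (b), identify $c$ with its density. Let $R_\alpha=(\alpha-\frac12\Delta)^{-1}$ and $Pg=\bb_1(R_\alpha g)+cR_\alpha g$. For large $\alpha$, we have $\|\nabla R_\alpha g\|_p\le C\alpha^{-1/2}\|g\|_p$ for $p=2$, and also for $p=\infty$ by \eqref{eq:BE}. So, for large $\alpha$, $P$ has norm at most $1/2$ on $L^2\cap L^\infty$ in each of the two norms. Hence $G_\alpha f=R_\alpha(1+P)^{-1}f$ is Lipschitz with a uniform constant.
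\end{proof}

For a given $x\in X_\infty$, let $\nu_n^r$ be the normalized restriction of $m_n$ to $B_r(x)$. For fixed $r$, these measures are defined for large $n$ and form an admissible sequence.

\begin{lem}\label{lem:short}
Let $x\in X_\infty$ and $0<\e<1/2$. There are $r,\delta>0$ such that, for all large $n$ and all probability measures $\nu\ll m_n$ concentrated on $B_r(x)$,
\[
\PP_n^\nu\Bigl(\zeta>\delta,\ \sup_{t\le\delta}d(\gamma_t,x)\le\e\Bigr)\ge1-\e .
\]
\end{lem}
\begin{proof}
Let $h=(1-d(\cdot,x)/\e)^+$. For $J=2^l$, put $s=\delta/J$, and let $\tau$ be the first multiple of $s$ at which $S\notin B_\e(x)$. As $l\to\infty$, the events $\{\tau>\delta\}$ decrease to a subset of the event in the statement. So it suffices to bound their probabilities from below.

\emph{Case} (a). Let $u=\alpha G_\alpha h$ and $w=u-h$. For $k\ge0$, $z=(\pm w-k)^+$ and $v=\eta^2z$, we have by \eqref{eq:w}
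\[
\E(z,v)=\mp\E(h,v)-\alpha(\pm w,v)-k\kappa(v)\le|\E(h,v)| .
\]
Thus $\pm w$ satisfy \eqref{eq:sub} for $k\ge0$, with $L$ independent of $\alpha$. Lemma \ref{lem:DG}(i) and \eqref{eq:w} give
\[
\sup_{B_{t/2}(y)}|w|\le C\,m_n(B_t(y))^{-1/2}(\alpha-\Lambda)^{-1/2}+Ct .
\]
For fixed $t$, doubling bounds $m_n(B_t(y))$ from below, uniformly in large $n$ and $y\in X_n\cap B_1(x)$. Choosing first $t$ and then $\alpha$, we get $|u-h|\le\e/4$ on $B_1(x)$.

The generator maps $u$ to $\alpha(u-h)\ge-\alpha$. So $u(S_{js})+\alpha js$ is a submartingale in $j$. Since $0\le u\le1$, stopping at $\tau\wedge\delta$ gives
\[
1-\frac r\e-\frac\e4-\alpha\delta\le\PP^\nu_n(\tau>\delta)+\frac\e4+\PP_n^\nu\bigl(\tau\le\delta,\ S_\tau\in X\setminus B_1(x)\bigr).
\]
The last term tends to $0$ as $l\to\infty$, because $\gamma$ is continuous. Take $r=\e^2/4$ and $\delta=\e/(4\alpha)$.

\emph{Case} (b). Let $\delta\le1$, and define $v_0=h$ and $v_{j+1}=h\wedge H_sv_j$. Then $0\le v_j\le h$. By \eqref{eq:BE}, $v_j$ is $L$-Lipschitz for $j\le J$, with $L=e^{|K|}/\e$. Duhamel's formula
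\[
T_sv_j=H_sv_j-\int_0^sT_t\bigl(\bb_1(H_{s-t}v_j)+cH_{s-t}v_j\bigr)dt
\]
gives $T_sv_j\ge v_{j+1}-C_\e s$. Hence $v_{J-j}(S_{js})+C_\e js$ is a submartingale. Stopping it gives
\[
\PP_n^\nu(\tau>\delta)\ge\int v_J\,d\nu-C_\e\delta\ge\int v_J\,d\nu_n^r-2Lr-C_\e\delta .
\]
By induction on $J$, the last integral is at least the expectation of $\min_{j\le J}h(S_{js})$ for the Brownian motion with initial distribution $\nu_n^r$. These Brownian motions are conservative, and their laws are tight by Proposition \ref{prop:tight}. So, for fixed $r$ and small $\delta$, the expectation is at least $1-2r/\e$, uniformly in $n$ and $J$. Choose first $r$ and then $\delta$.
\end{proof}

By Lemma \ref{lem:equi}, the function $F_n$ in \eqref{eq:F} has a continuous version on $X_n$ when $\alpha_1$ is large. We use this version below.

\begin{prop}\label{prop:point}
Suppose {\rm(R)}. Let $x\in X_\infty$, and let $\nu_n\ll m_n$ be probability measures concentrated on $B_{r_n}(x)$, where $r_n\to0$. Then $\PP_n^{\nu_n}$ converges weakly. Its limit is the unique law under which $\EE[\Phi]=f_0(x)F_\infty(x)$ for all $\Phi$ as in \eqref{eq:Phi} with large $\alpha_j$.
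\end{prop}
\begin{proof}
Fix $\e$ and take $\delta$ from Lemma \ref{lem:short}. Let $\xi$ be an independent exponential time, with rate $\alpha$ so large that Lemma \ref{lem:equi} applies and $\xi\le\delta/2$ with probability at least $1-\e$. Let $\mu_n$ and $\mu_n^r$ be the laws of $S_\xi$, restricted to $X$, for the initial distributions $\nu_n$ and $\nu_n^r$.

Since $\int f\,d\mu_n=\int\alpha G^n_\alpha f\,d\nu_n$, and likewise for $\mu_n^r$, Lemma \ref{lem:equi} gives $\|\mu_n-\mu_n^r\|_{TV}\le\varpi_\alpha(r)$ for large $n$. For fixed $r$, the $\mu_n^r$ are tight by Proposition \ref{prop:tight}, and their densities $\alpha\hat G^n_\alpha(d\nu_n^r/dm_n)$ are bounded in $L^2$. They are therefore admissible, and $(\PP_n^{\mu_n^r})$ is tight. Letting $r\to0$, we conclude that $(\PP_n^{\mu_n})$ is tight.

By the Markov property, $\PP_n^{\mu_n}$ is the law of the path shifted by $\xi$, on the event $\{\xi<\zeta\}$. Thus, for large $n$, the following hold together with probability at least $1-3\e$: the path $\gamma$ stays within $\e$ of $x$ during $[0,\delta]$; $\xi\le\delta/2$; and $\gamma_{\xi+\cdot}$ lies in a compact set of paths independent of $n$. On this event, $\gamma([0,T])$ lies within $\e$ of a fixed compact set. Moreover, the modulus of continuity of $\gamma$ on $[0,T]$ is at most $2\e$ at a fixed small scale. Hence $(\PP_n^{\nu_n})$ is tight.

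Choose $r$ with $m_\infty(\partial B_r(x))=0$, so that $\nu_n^r\to\nu_\infty^r$. By Lemma \ref{lem:RP}, $\int f_0F_n\,d\nu_n^r\to\int f_0F_\infty\,d\nu^r_\infty$. The oscillation of $f_0F_n$ on $B_r(x)$ tends to $0$ with $r$, uniformly in $n\in\EN$. Therefore $\int f_0F_n\,d\nu_n\to f_0(x)F_\infty(x)$, which identifies every limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Applied to the constant sequence with space $X_n$ and form $\E^n$, Proposition \ref{prop:point} defines $\PP_n^x$ for every $n\in\EN$ and $x\in X_n$.

Suppose (R), and let $x_n\in X_n$ converge to $x\in X_\infty$. Let $\nu_n$ be the normalized restriction of $m_n$ to a ball around $x_n$ of radius at most $1/n$, so small that $\PP_n^{\nu_n}$ is within Prokhorov distance $1/n$ of $\PP_n^{x_n}$. Proposition \ref{prop:point} then gives
\begin{equation}\label{eq:xx}
\PP_n^{x_n}\to\PP_\infty^x .
\end{equation}
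For constant sequences, this is the continuity of $x\mapsto\PP_n^x$. For $\nu\ll m_n$, the identity $\PP_n^\nu=\int\PP_n^x\,\nu(dx)$ follows by testing with $\Phi$. It determines $\PP_n^x$ almost everywhere, hence everywhere by continuity. Convergence for general initial distributions follows from \eqref{eq:xx} and the Skorokhod representation theorem.

For the Markov property, let $\Psi$ and $\Xi$ be bounded continuous functions on $C([0,\infty);X)$ and $\Omega$, and let $g\in C_c(0,\infty)$. The function
\[
\int_0^\zeta g(s)\,\Psi(\gamma_{\cdot\wedge s})\Bigl(\Xi(\gamma_{s+\cdot},\zeta-s)-\EE_n^{\gamma_s}[\Xi]\Bigr)ds
\]
is bounded and continuous on paths in $X_n$. By \eqref{eq:fdd} it has mean zero under $\PP_n^\nu$ for $\nu\ll m_n$, and hence under every $\PP_n^x$. Right continuity in $s$ gives the Markov property at every time.

It remains to prove the last assertion. In case (a), use the stability of RCD$^*(K,N)$ \cite{EKS,GMS}, Proposition \ref{prop:ident}(i) and Lemma \ref{lem:vf}. In case (b), take a subsequence along which $\bb_1^n$ and $c_n$ converge weakly. The limits satisfy (b) with $A_\infty=I$, and $c_\infty\ge0$. Conditions (A), (U) and (C) hold, so Theorem \ref{thm:2} applies.
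\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[Oscillating singular drifts]
On $\R^N$, $N\ge3$, take $A_n=I$, $\bb_2^n=0$, $c_n=0$ and
\[
\bb_1^n=\e\sin(nx_1)\,\frac x{|x|^2},\qquad0<\e<\frac{N-2}4 .
\]
Hardy's inequality gives Assumption \ref{asmp}. The drifts are unbounded, and they converge to $0$ weakly but not strongly. By Theorems \ref{thm:2} and \ref{thm:3}, the diffusions converge to Brownian motion from every starting point, including the origin.
\end{exa}

\begin{exa}[Condition (U) cannot be omitted]\label{ex:U}
This is the effect found by Cioranescu--Murat \cite{CM}. On $\R^3/\mathbb Z^3$, let $\varrho_n$ be the distance to $n^{-1}\mathbb Z^3$. Take $A_n=I$, $\bb^n_i=0$ and $c_n=n^6\one_{\{\varrho_n<n^{-3}\}}dx$.

On each cube of side $1/n$ centred at a lattice point, the density of $c_n$ has bounded $L^{3/2}$-norm and mean $4\pi/3$. So the Sobolev--Poincar\'e inequality on these cubes gives Assumption \ref{asmp}. Conditions (A) and (C) hold with $c_\infty=\frac{4\pi}3dx$. However, $f_n=1-\frac14\bigl(1\wedge(2-n^3\varrho_n)^+\bigr)$ converges to $1$ in $L^2$, while for large $n$
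\[
\E^n(f_n,f_n)=\frac{4\pi}3\Bigl(\frac7{32}+\frac9{16}\Bigr)<\frac{4\pi}3=\E^\infty(1,1).
\]
For symmetric forms, (R) implies $\liminf\E^n(f_n,f_n)\ge\E^\infty(1,1)$ by Mosco's theorem \cite{Mo}. Hence (R) and (P) fail.
\end{exa}

\begin{exa}[Failure of tightness from points in infinite dimensions]\label{ex:points}
Let $\mathbb T=\R/2\pi\mathbb Z$ and $X_n=\mathbb T\times\R^n\subset\mathbb T\times\ell^2$, with coordinates $(z,y)$. Put $a_i=100^i$. Let $m_n$ be the probability measure with density proportional to $\exp(-M_n\sum_ia_iy_i^2)$, where $M_n$ will be chosen large. Each $X_n$ is an RCD$(0,\infty)$ space.

The curve $y(s)=n^{-1}(e^{-a_1s},\dots,e^{-a_ns})$ starts at distance $n^{-1/2}$ from the origin, but its length exceeds $0.9$. Indeed, the intervals $[0.1/a_i,10/a_i]$ have disjoint interiors, and on the $i$-th one the $i$-th coordinate changes by more than $0.9/n$. Choose $s_n$ so that the arc $y([0,s_n])$ has length $1/2$. Choose a smooth vector field $V_n$ with compact support in $\R^n\setminus\{0\}$, with $|V_n|\le1$, which equals the unit tangent on this arc. Define
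\[
\E^n(f,f)=\frac12\int\bigl(|\partial_zf|^2+|\nabla_yf+V_n(y)\partial_zf|^2\bigr)dm_n .
\]
This is \eqref{eq:form} with no lower-order terms and with a smooth symmetric $A_n$ whose eigenvalues lie in $[1/3,3]$. The diffusion is defined from every point by
\[
dY^i=dB^i-M_na_iY^i\,dt,\qquad dZ=dB^0+V_n(Y)\circ dY,
\]
where $B^0,\dots,B^n$ are independent Brownian motions.

Start it at $\x_n=(0,y(0))$. Fix $n$ and let $M_n\to\infty$. Then $Y_{s/M_n}\to y(s)$ uniformly on $[0,s_n]$ in probability. The martingale terms and the It\^o correction in $Z_{s_n/M_n}$ tend to $0$. Hence
\[
Z_{s_n/M_n}\to\int_0^{s_n}\la V_n(y(s)),\dot y(s)\ra\,ds=\frac12\qquad\text{in probability}.
\]
We may therefore choose $M_n$ so large that each of
\[
\frac{s_n}{M_n},\qquad\PP\Bigl(\bigl|Z_{s_n/M_n}-\tfrac12\bigr|>\tfrac14\Bigr),\qquad m_n(\mathbb T\times\supp V_n),\qquad\int|y|^2\,dm_n
\]
is at most $1/n$.

Then $(X_n,\x_n)$ converges to the circle in the pmG sense. By \eqref{eq:ui} and Theorem \ref{thm:known}(iv), (A) holds with $A_\infty=I$. So, by Theorem \ref{thm:2}, the diffusions converge to Brownian motion on $\mathbb T$ for all convergent admissible initial distributions. Started from $\x_n$, however, they move a distance at least $1/4$ within time $1/n$, with probability tending to $1$. These laws are not tight.
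\end{exa}

\end{document}
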